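\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\CD}{\mathcal D}\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}\newcommand{\CP}{\mathcal P}
\newcommand{\Ga}{\Gamma}\newcommand{\ga}{\gamma}\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}\newcommand{\bs}{\backslash}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\vol}{vol}
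\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ep}{ep}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Geometric zeta functions of higher split rank\\ and their natural boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deitmar's generalized Selberg zeta function belongs to a neat cocompact
lattice and a cuspidal parabolic subgroup of split rank one. We treat all
cocompact lattices and all split ranks $r$. We construct a zeta function,
meromorphic in the plane, whose divisor is given by Lie algebra homology,
and we determine the exact domain of existence of the Dirichlet series in
$r$ variables which replace the high logarithmic derivatives. For an
irreducible lattice this domain is $\C^r$ if and only if $r=1$. For
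$r\ge2$ no continuation reaches the critical lines.

\medskip\noindent
Mathematics Subject Classification: 11M36, 11F72, 22E40, 30B40.
\end{abstract}

\tableofcontents

\section*{Introduction}

The zeta function of a compact hyperbolic surface, due to A.~Selberg
\cite{Sel}, is a product over closed geodesics with three basic properties.
It continues to the plane, its divisor has a spectral meaning, and its
nonreal zeros lie on a line. R.~Gangolli \cite{Ga} carried this over to
spaces of rank one, A.~Juhl \cite{Ju} brought Lie algebra cohomology into
the description of the divisor, and H.~Moscovici and R.~Stanton \cite{MS}
dealt with certain spaces of higher rank. The main theorem of A.~Deitmar's
paper \cite{D1} establishes the three properties for a neat cocompact
lattice in a semisimple group $G$ and a cuspidal parabolic $P=MAN$ with
$\dim A=1$. Such a $P$ exists only if $G$ has fundamental rank at most one,
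and in higher rank it sees only the most singular geodesics.

For $r=\dim A>1$ the logarithmic derivative is replaced by a Dirichlet series
in $r$ variables. Section 5 of \cite{D1} asserts that such a series is
meromorphic on $\C^r$ once its coefficients are damped near the walls of the
Weyl chamber, and conjectures the same without damping. Later Deitmar proved
a Lefschetz formula for every $r$ and derived Mittag-Leffler expansions and
prime geodesic theorems from it \cite{D2,D3,D4}. In \cite{D2} the
continuation is claimed only over a translate of the chamber. The $p$-adic
analogue of the series is rational \cite{DK}. To our knowledge its domain of
existence in the real case has not been determined.

We determine it here, and with it the extent to which the main theorem of
\cite{D1} holds without its hypotheses on neatness and split rank. The result
is Theorem \ref{main}. Lie algebra homology defines a discrete set
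$\Sigma\subset\fa^*=\C^r$ with integer multiplicities. A point of $\Sigma$ is
purely imaginary unless its imaginary part lies on a wall. The set $\Sigma$
gives the divisor of a zeta function which is meromorphic in the plane and
which for $r=1$ is the one of \cite{D1}. The damped Dirichlet series
continues exactly to a product $\Omega_1\times\dots\times\Omega_r$, where
$\Omega_j$ is bounded by the accumulation points of the $j$-th coordinate of
$\Sigma$. If the lattice is irreducible and $r\ge 2$, the whole critical line
consists of such points. Hence the assertion and the conjecture of
\cite[\S5]{D1} fail for all these lattices. For $SL_3(\R)$ the $\Omega_j$ are
the half planes to the right of the critical line. An example in
$PSL_6(\R)$ shows that they can be smaller. For the undamped series and
$r\ge2$ we prove only that it does not continue beyond
$\Omega_1\times\dots\times\Omega_r$.

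The Lefschetz formula and the Mittag-Leffler expansion are due to Juhl and
Deitmar. We recall their proofs because we allow torsion. The continuation
statements follow quickly from them. Our zeta function is built on the same
principle as the determinant which Y.~Guedes Bonthonneau, C.~Guillarmou and
T.~Weich \cite{BGW} attach to a compactly supported function on the chamber.

Two steps are new. First, a series of partial fractions can in general be
continued past accumulating poles, as J.~Wolff \cite{Wo} showed. We exclude
this by using that $\Sigma$ is discrete in $\C^r$, although its projections
are not. No bound towards the Ramanujan conjecture is needed. Second, we show
that the multiplicities, which are alternating sums, do not all vanish in any
small ball far out on any ray, including rays in the walls. This refines the
method of J.~Duistermaat, J.~Kolk and V.~Varadarajan \cite{DKV}. Lower bounds
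of Weyl type for resonances of the Weyl chamber flow are in \cite{HWW}.

\bigskip\noindent{\bf Notation}\medskip

Let $G$ be a connected semisimple Lie group with trivial center and no compact
factor, $K$ a maximal compact subgroup, and $\fg_0=\fk_0\oplus\fp_0$ the
Cartan decomposition. Lie algebras without the subscript $0$ are
complexified. The Killing form identifies spaces with their duals.

Let $P=MAN$ be a parabolic subgroup with $\fa_0\subset\fp_0$ and
$r=\dim A\ge1$, such that $M$ has a Cartan subgroup $B\subset K_M=K\cap M$.
Let $\bar\fn$ be opposite to $\fn$, let $a^{2\rho}=\det(a|\fn)$, and let
$\alpha_1,\dots,\alpha_r$ be the simple roots of $(P,A)$. We write
$\nu=\sum\nu_j\alpha_j$ for $\nu\in\fa^*$. On $A$ we use the coordinates
$x_j=\alpha_j(\log a)$ and the measure $dx_1\cdots dx_r$. The chamber $A^+$
is given by $x_j>0$ for all $j$. An element of $\fa_0^*$ is {\bf regular} if
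it is orthogonal to no root of $(\fg,\fa)$.

Put $H=AB$ and $W=W(\fg,\fh)$. Real and imaginary parts in $\fh^*$ refer to
the real span of the roots. The infinitesimal character of $\pi$ is
$\chi_\pi\in\fh^*/W$, its global character is $\Theta_\pi$, and $\Ind$ is
normalized parabolic induction.

We fix a cocompact lattice $\Ga\subset G$ and nonzero finite dimensional
unitary representations $\ph$ of $\Ga$ and $\tau$ of $K_M$. The multiplicity
of $\pi\in\hat G$ in $L^2(\Ga\bs G,\ph)$ is $N(\pi)$. If $\Ga$ is
irreducible, it projects injectively to each simple factor of $G$. The letter
$C$ denotes constants which may change from line to line.

\section{Euler-Poincar\'e multiplicities}

For a representation $\sigma$ of $M$ or $MA$ of finite length put
$$
\ep(\sigma)=\sum_p(-1)^p\dim(\sigma\otimes\wedge^p\fp_M\otimes V_\tau)^{K_M}.
$$
By \cite[\S1]{D1} and \cite[\S2]{D4} there is $f_\tau\in C_c^\infty(M)$ with
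$\tr\sigma(f_\tau)=\ep(\sigma)$. Its orbital integral at a semisimple element
vanishes unless the element is conjugate into $B$. At $b\in B$ it equals
$\tr\tau(b)$ times a nonzero constant depending only on the centralizer
$M_b$. In particular $f_\tau(1)\ne0$. (In \cite{D4} the group is assumed to
preserve the orientation of $M/K_M$. If it does not, take half the function
of the orientation preserving subgroup. This works because
$\det(1-\kappa|\fp_M)=0$ if $\kappa\in K_M$ reverses the orientation.)

The number $\ep(\sigma)$ vanishes for properly induced $\sigma$ and for all
but finitely many discrete series and limits of discrete series. So there is
a finite $W(\fm,\fb)$-stable set $\Xi\subset i\fb_0^*$ which contains the
infinitesimal character of every irreducible representation of $M$ with
$\ep\ne0$.

For a representation $\pi$ of $G$ of finite length and $\nu\in\fa^*$ let
$$
m_\nu(\pi)=\sum_{p,q}(-1)^{p+q}\dim\big(H_q(\bar\fn,\pi_K)\otimes
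\wedge^p\fp_M\otimes V_\tau\big)^{K_M}_{\nu-\rho},
$$
where the subscript denotes a generalized $\fa$-eigenspace. Put
$$
m_\nu=\sum_{\pi\in\hat G}N(\pi)\,m_\nu(\pi),\qquad
\Sigma=\{\nu\in\fa^*: m_\nu\neq0\}.
$$

For $u\in MA$ let $D(u)=|\det(1-u|\fn\oplus\bar\fn)|^{1/2}$. On $A^+B$ we have
$D(ab)=a^\rho\det(1-ab|\bar\fn)$, and the character formula of Hecht and
Schmid \cite[Thm.~3.6]{HS} reads
$D\Theta_\pi=a^\rho\sum_q(-1)^q\Theta_{H_q(\bar\fn,\pi_K)}$ at the regular
points. With Weyl's integration formula on $M$ this gives, for $a\in A^+$,
\begin{equation}\label{char}
\sum_\nu m_\nu(\pi)a^\nu=\frac1{|W(M,B)|}\int_B (D\Theta_\pi)(ab)\,
|\det(1-b|\fm/\fb)|\,\CO_b(f_\tau)\,db .
\end{equation}

We shall use three standard facts.
\begin{itemize}
\item[(I)] Let $\pi$ be induced from a representation $\pi'$ of a Levi
subgroup $G'$. Multiply each character by the absolute value of its Weyl
denominator. Then the character of $\pi$ at a regular $h\in H$ is the sum of
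the values of that of $\pi'$ at $ghg^{-1}$, where $g$ runs over
$G'\bs\{g: gHg^{-1}\subset G'\}$ \cite[\S5]{HS}.
\item[(R)] Every $\pi\in\hat G$ has the form
$\Ind_{G_z}^G(\sigma\otimes e^{iz})$, where $G_z$ is the centralizer of some
$z\in\fp_0$ and $\sigma$ is an irreducible unitary representation of $G_z$
with real infinitesimal character \cite[Thm.~16.10]{Kn}.
\item[(S)] The irreducible and the standard characters with infinitesimal
character $\chi$ are two bases of a space whose dimension is bounded
independently of $\chi$. They are related by a unitriangular matrix. Each of
these irreducible representations has a $K$-type of norm $O(1+|\chi|)$
\cite{Kn,Vo}.
\end{itemize}
A standard module contains a $K$-type at most as often as its dimension. So
the entries of the matrix in (S) and of its inverse are $O((1+|\chi|)^C)$.

Let $\sigma$ be an irreducible representation of $MA$ on which $A$ acts by
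$e^{\nu_\sigma}$. Then (I) and (\ref{char}) give
\begin{equation}\label{ind}
m_\nu(\Ind_P^G\sigma)=\sum_{w\in W(G,A),\ w\nu_\sigma=\nu}\ep(w\sigma).
\end{equation}
The definition of $m_\nu(\pi)$ and the formulae (\ref{char}), (\ref{ind}), as
well as (I) and (S), apply equally to a Levi subgroup $G'\supset MA$ in place
of $G$. We then write $m_\nu^{G'}$.

\begin{lemma}\label{sum}
Let $\pi\in\hat G$ and $m_\nu(\pi)\ne0$. Then $\chi_\pi=W(\xi+\nu)$ for some
$\xi\in\Xi$, and $\Re\nu_j\le\rho_j$ for all $j$. If $\pi$ is tempered, then
$\Re\nu_j\le0$. Further, there is an integer $k_0\ge1$ with
$$
\sum_{\pi\in\hat G}N(\pi)\sum_\nu|m_\nu(\pi)|\,(1+|\nu|)^{-k_0}<\infty .
$$
In particular $m_\nu$ is a finite sum, and bounded subsets of $\Sigma$ are
finite.
\end{lemma}

\prf
We argue as in \cite[\S2]{D2}. The first claim is the Casselman--Osborne
lemma. A weight of $H_q(\bar\fn,\pi_K)$ with $q>0$ is a weight of $H_0$ minus
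a nonempty sum of positive roots \cite[Prop.~2.32]{HS}. The leading weights
of $H_0$ are the leading exponents of the matrix coefficients
\cite[\S4]{HS}. Boundedness, or temperedness, of the matrix coefficients
gives the inequalities.

By Harish-Chandra's formula for discrete series characters and by (I), the
numerators of the standard characters have uniformly bounded coefficients.
So $m_\nu$ is bounded on standard modules by (\ref{char}), and (S) gives
$|m_\nu(\pi)|\le C(1+|\chi_\pi|)^C$. By (S) again, each copy of $\pi$ contains
an eigenvector of the Laplacian of the compact manifold $\Ga\bs G$ with
eigenvalue $O(1+|\chi_\pi|^2)$. Hence
\begin{equation}\label{weyl}
\sum_{|\chi_\pi|\le R}N(\pi)\le CR^{\dim G}\qquad(R\ge1).
\end{equation}
For each $\pi$ at most $|W|$ values of $\nu$ occur, and these satisfy
$|\nu|=|\chi_\pi|+O(1)$. The last claim follows.
\qed

\begin{proposition}\label{RH}
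If $\pi\in\hat G$ and $m_\nu(\pi)\ne0$, then $\Re\nu$ lies in the span of the
roots of $(\fg,\fa)$ which are orthogonal to $\Im\nu$.
\end{proposition}

\prf
Write $\pi$ as in (R). By (I) and (\ref{char}) there is $g$ with
$gHg^{-1}\subset G_z$ such that $\nu$ is the restriction to $\fa$ of
$g^{-1}(\chi+iz)$, where $\chi$ represents $\chi_\sigma$. Here
$g^{-1}z\in\fa_0$ and $\chi$ is real, so $\Im\nu=g^{-1}z$. As $\sigma$ is
unitary, $\chi$ vanishes on the split center of $G_z$. So $\Re\nu$ vanishes on
the split center of the centralizer of $\Im\nu$. This is the common kernel of
the roots orthogonal to $\Im\nu$.
\qed

\section{The zeta function in arbitrary split rank}

Let $\CE_P(\Ga)$ be the set of conjugacy classes $[\ga]$ in $\Ga$ such that
$\ga$ is $G$-conjugate to some $a_\ga b_\ga\in A^+B$. Then $a_\ga$ is unique,
$b_\ga$ is unique up to $M$-conjugacy, and $G_\ga\cong A\times M_{b_\ga}$
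carries the product measure. Put
$$
c_\ga=\frac{\vol(\Ga_\ga\bs G_\ga)\,\CO_{b_\ga}(f_\tau)\,\tr\ph(\ga)}
{D(a_\ga b_\ga)},\qquad x_\ga=\prod_{j=1}^r\alpha_j(\log a_\ga).
$$
For neat $\Ga$ one has, by \cite{D1,D4},
\begin{equation}\label{euler}
\vol(\Ga_\ga\bs G_\ga)\,\CO_{b_\ga}(f_\tau)
=\lambda_\ga\,\chi_r(X_\ga)\,\tr\tau(b_\ga).
\end{equation}
Here $\lambda_\ga$ is the volume of the flat attached to $\ga$, and
$\chi_r(X_\ga)$ is the $r$-th higher Euler number of the union of the closed
geodesics in the class $[\ga]$.

\begin{lemma}\label{conv}
We have $\sum_{|\log a_\ga|\le R}|c_\ga|\le Ce^{CR}$.
\end{lemma}

\prf
Let $F$ be the characteristic function of the set of $g\in G$ which move the
base point of $G/K$ by at most $R+1$. Then
$$
\sum_{[\ga]}\vol(\Ga_\ga\bs G_\ga)\CO_\ga(F)
=\int_{\Ga\bs G}\sum_{\ga\in\Ga}F(g^{-1}\ga g)\,dg\le Ce^{CR}.
$$
For $ab\in A^+B$ the usual substitution in $N$ gives
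$$
\det(1-ab|\bar\fn)\,\CO_{ab}(F)=\int_{M/M_b}\int_NF(a\,mbm^{-1}n)\,dn\,dm .
$$
Only finitely many groups $M_b$ occur. So for $|\log a|\le R$ the right side
is bounded below by a positive constant, and $\CO_b(f_\tau)$ is bounded.
\qed

For $s\in\fa^*$ with all $\Re s_j$ large, $k\ge0$ and $|t|<1$ we define
\begin{align*}
L_k(s)&=\sum_{[\ga]\in\CE_P(\Ga)}c_\ga\,x_\ga^k\,a_\ga^{-s},\\
Z(s,t)&=\prod_{[\ga]\in\CE_P(\Ga)}\exp\Big(-c_\ga\,a_\ga^{-s}
\sum_{n\ge1}\frac{t^n\,x_\ga^{n-1}}{n\,((n-1)!)^r}\Big).
\end{align*}
Both converge absolutely, by the lemma and since $x^{n-1}/(n-1)!\le e^x$. Note
that $L_k=\pm(\partial_1\cdots\partial_r)^kL_0$. If $r=1$, then
$$
Z(s,t)=\frac{\zeta(s-t)}{\zeta(s)},\qquad L_0=\frac{\zeta'}{\zeta},\qquad
\zeta(s)=\exp\Big(-\sum_{[\ga]}\frac{c_\ga}{x_\ga}\,a_\ga^{-s}\Big),
$$
and for neat $\Ga$ the function $\zeta$ is the generalized Selberg zeta
function $Z_{P,\tau,\ph}$ of \cite{D1}, with the variable rescaled and shifted
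by $\rho$.

Let $\Sigma_j=\{\nu_j:\nu\in\Sigma\}$ and let $\Sigma_j'$ be its set of
accumulation points in $\C$. Let $\Omega_j$ be the component of
$\C\setminus\Sigma_j'$ which contains $\{\Re s_j>\rho_j\}$, and put
$\Omega=\Omega_1\times\dots\times\Omega_r$.

\begin{theorem}\label{main}
Let $\Ga$ be any cocompact lattice and $P$ a cuspidal parabolic of any split
rank $r\ge1$.
\begin{enumerate}
\item[(a)] For $\Re s_j$ large, $t\mapsto Z(s,t)$ extends to a meromorphic
function of finite order on $\C$. Its vanishing order at $t$ is the sum of the
$m_\nu$ with $\prod_j(s_j-\nu_j)=t$.
\item[(b)] For $\nu\in\Sigma$ the real part lies in the span of the roots
orthogonal to $\Im\nu$. In particular $\Re\nu=0$ if $\Im\nu$ is regular.
\item[(c)] For $k\ge k_0$ the function $L_k$ extends meromorphically to
$\Omega$. Its polar set is the union of the hyperplanes $s_j=b$ with
$b\in\Sigma_j\cap\Omega_j$. For $\nu\in\Omega$ the function
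$\prod_j(s_j-\nu_j)^{k+1}L_k(s)$ is holomorphic at $\nu$, with value
$(k!)^rm_\nu$.
\item[(d)] For no $k\ge0$ can $L_k$ be continued meromorphically along a path
which leaves $\Omega$.
\item[(e)] If $r=1$, then $\Omega=\C$. If $r\ge2$ and $\Ga$ is irreducible,
then $i\R\subset\Sigma_j'$, and hence $\Omega_j\subset\{\Re s_j>0\}$, for
every $j$.
\end{enumerate}
Thus for irreducible $\Ga$ and any $k\ge 0$, the function $L_k$ is meromorphic
on $\C^r$ if and only if $r=1$.
\end{theorem}

For $r=1$ and neat $\Ga$, parts (a) and (b) are the main theorem of \cite{D1},
with the divisor written in homology instead of cohomology. Irreducibility
is needed in (e): for a product of two surface groups, $L_0$ is a product of
two logarithmic derivatives of Selberg zeta functions.

Part (b) is Proposition \ref{RH}. We prove (a) now, (c) and (d) in Section
\ref{domain}, and (e) in Section \ref{density}.

\begin{proposition}[Lefschetz formula]\label{lef}
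For $\phi\in C_c^\infty(A^+)$,
$$
\sum_{[\ga]\in\CE_P(\Ga)}c_\ga\,\phi(a_\ga)
=\sum_\nu m_\nu\int_{A^+}\phi(a)a^\nu\,da .
$$
\end{proposition}

\prf
Choose $\eps>0$ with $x_j>2\eps$ on the support of $\phi$. Let $U$ be the set
of $u\in MA$ whose eigenvalues have modulus $>e^\eps$ on $\fn$ and modulus in
$(e^{-\eps},e^\eps)$ on $\fm$. An element of $G$ which conjugates one point of
$U$ to another normalizes $\fn$ and $\bar\fn$, so it lies in $MA$. Hence
conjugation is an open embedding $G\times_{MA}U\to G$.

Multiply $f_\tau(m)$ by a smooth function of the characteristic polynomial of
$\Ad(m)$ on $\fg$ which is $1$ when all eigenvalues have modulus $1$, and which
vanishes unless all moduli lie in $[e^{-\eps/2},e^{\eps/2}]$. This does not
change the semisimple orbital integrals. Now $h(am)=\phi(a)f_\tau(m)$ lies in
$C_c^\infty(U)$. Take $\psi\in C_c^\infty(G)$ of integral one and put
$$
\Phi(gug^{-1})=D(u)^{-1}\int_{MA}\psi(gl)\,h(l^{-1}ul)\,dl\qquad(u\in U),
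$$
with $\Phi=0$ elsewhere. Then $\Phi\in C_c^\infty(G)$, and
$$
\CO_u(\Phi)=D(u)^{-1}\CO^{MA}_u(h),\qquad
\tr\pi(\Phi)=\int_UhD\Theta_\pi\,du .
$$
By Weyl's integration formula and (\ref{char}) the last integral is
$\sum_\nu m_\nu(\pi)\int\phi(a)a^\nu da$. The Selberg trace formula for $\Phi$
is the assertion.
\qed

\begin{corollary}
For $k\ge k_0$ and all $\Re s_j$ large,
\begin{equation}\label{ML}
L_k(s)=(k!)^r\sum_{\nu\in\Sigma}m_\nu\prod_{j=1}^r(s_j-\nu_j)^{-k-1}.
\end{equation}
\end{corollary}

\prf
Let $\theta$ be smooth, $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Apply
the proposition to
$\phi_n=\prod_jx_j^k\,\theta(nx_j)(1-\theta(x_j/n))\,e^{-s_jx_j}$. The
derivatives of order $\le k$ of $x^k\theta(nx)(1-\theta(x/n))$ are
$O((1+x)^k)$ uniformly in $n$. Integration by parts gives
$|\int\phi_na^\nu da|\le C(1+|\nu|)^{-k}$ for $\nu\in\Sigma$. By Lemmas
\ref{sum} and \ref{conv} we may let $n\to\infty$ on both sides.
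\qed

\noindent{\bf Proof of Theorem \ref{main}(a): }
Put $\omega_\nu=\prod_j(s_j-\nu_j)^{-1}$. For small $t$, (\ref{ML}) gives
$$
\log Z(s,t)=-\sum_{n\ge1}\frac{t^n}{n}\frac{L_{n-1}(s)}{((n-1)!)^r}
=p(t)-\sum_\nu m_\nu\sum_{n>k_0}\frac{(t\omega_\nu)^n}{n}
$$
with a polynomial $p$. Therefore
$$
Z(s,t)=e^{p(t)}\prod_\nu\Big((1-t\omega_\nu)
\exp\sum_{n\le k_0}\frac{(t\omega_\nu)^n}{n}\Big)^{m_\nu}.
$$
The $m_\nu$ are integers and $\sum|m_\nu||\omega_\nu|^{k_0+1}<\infty$. So this
is a quotient of canonical products.
\qed

\section{The domain of existence}\label{domain}

Fix $k\ge k_0$ and let $F$ be the right side of (\ref{ML}). It converges
normally on $\prod_j(\C\setminus\overline{\Sigma_j})$. The next lemma says
that none of its poles is cancelled by the others.

\begin{lemma}\label{radius}
Let $q_j\notin\overline{\Sigma_j}$ for all $j$. Suppose that the germ of $F$
at $q$ extends holomorphically to a neighborhood of the closed polydisc with
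center $q$ and radii $(R,\eps,\dots,\eps)$, where $\eps>0$. Then
$|q_1-\nu_1|\ge R$ for all $\nu\in\Sigma$.
\end{lemma}

\prf
The functions $z_j(\nu)=(q_j-\nu_j)^{-1}$ are bounded on $\Sigma$ and separate
its points. Their product $\omega=z_1\cdots z_r$ tends to zero as
$|\nu|\to\infty$. For a polynomial $h$ in the $z_j$ put
$$
\Lambda(h)=\sum_{\nu\in\Sigma}m_\nu\,\omega(\nu)^{k+1}h(\nu).
$$
For a multi-index $n$, the coefficient of $(q-s)^n$ in the Taylor series of
$F$ is $(k!)^r\prod_j\binom{n_j+k}{k}\Lambda(z^n)$. Cauchy's estimates give
$$
|\Lambda(z^n)|\le CR^{-n_1}\eps^{-(n_2+\dots+n_r)} .
$$
Put $u=z_1^l\omega$ and $\vartheta=R^{-l-1}\eps^{1-r}$. Then
$\Lambda(hu^n)=O(\vartheta^n)$ as $n\to\infty$, for each fixed $h$ and $l$.

Suppose that $|z_1(\nu^0)|>1/R$ for some $\nu^0\in\Sigma$. Fix $l$ so large
that $|u(\nu^0)|>\vartheta$. Since $u$ tends to zero at infinity, only
finitely many $\nu\in\Sigma$ satisfy $|u(\nu)|>\vartheta$. Choose $h$ equal to
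$1$ at $\nu^0$ and to $0$ at the others. Then
$$
\Lambda(hu^n)=m_{\nu^0}\,\omega(\nu^0)^{k+1}u(\nu^0)^n+O(\vartheta^n),
$$
which is a contradiction.
\qed

\noindent{\bf Proof of Theorem \ref{main}(c): }
Let $p\in\Omega$. A small disc around $p_j$ contains no point of $\Sigma_j$
other than possibly $p_j$. So near $p$ the series for
$\prod_j(s_j-p_j)^{k+1}F(s)$ is a normally convergent series of holomorphic
functions. At $s=p$ only the term $\nu=p$ is nonzero. If $F$ were holomorphic
at a generic point of a hyperplane $s_1=b$ with $b\in\Sigma_1\cap\Omega_1$,
then Lemma \ref{radius} would fail at nearby points $q$. The same holds for
the other coordinates.
\qed

\noindent{\bf Proof of Theorem \ref{main}(d): }
Derivatives of a continuation are continuations of the derivatives, so we may
assume $k\ge k_0$. Let $p$ be the first point of the path outside $\Omega$.
After renumbering, $p_1\in\partial\Omega_1\subset\Sigma_1'$. A continuation
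would give a polydisc $\Delta=\prod\Delta_j$ around $p$ and a meromorphic
function $\tilde F$ on $\Delta$ which equals $F$ on a nonempty open subset of
$\Delta\cap\Omega$. In this subset choose $q=(q_1,q')$ with
$q_j\notin\overline{\Sigma_j}$ for all $j$.

Let $E$ be the set of $z\in\Delta_1$ such that $\tilde F$ is not holomorphic
at $(z,q')$. It is an analytic subset which misses $q_1$, hence closed and
discrete in $\Delta_1$. Let $O$ be the component of
$\Delta_1\setminus(E\cup\overline{\Sigma_1})$ containing $q_1$. Then
$\tilde F=F$ near $O\times\{q'\}$.

Suppose $O$ has a boundary point $b\in\Delta_1\setminus E$. Then
$b\in\overline{\Sigma_1}$, and $\tilde F$ is holomorphic on a polydisc of some
radius $4R$ around $(b,q')$. Take $z\in O$ with $|z-b|<R$. By Lemma
\ref{radius} at $(z,q')$, the distance from $z$ to $\Sigma_1$ is at least
$2R$, which is absurd. As $\Delta_1\setminus E$ is connected, it follows that
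$O=\Delta_1\setminus E$. So $\Sigma_1\cap\Delta_1\subset E$, which contradicts
$p_1\in\Sigma_1'$.
\qed

\section{Density of the spectrum along rays}\label{density}

\begin{theorem}\label{dens}
Let $\Ga$ be irreducible, let $0\ne\eta\in\fa_0^*$, and let
$Y\subset\fa_0^*$ be open and nonempty. For all sufficiently large $T$ there
is a regular $y\in T\eta+Y$ with $m_{iy}\neq0$.
\end{theorem}

This implies Theorem \ref{main}(e). Indeed, for $r\ge2$ we may take
$\eta_j=0$, and then $\Sigma_j\cap i\R$ is dense in $i\R$. For $r=1$ the set
$\Sigma_1'$ is empty by Lemma \ref{sum}.

\medskip
Let $G_1\supset MA$ be the centralizer of $\eta$, and define $K_1$, $\fp_1$,
$W_1$ accordingly. Choose a parabolic $G_1N_1$ and put $d=\dim N_1$. For a
representation $\pi_1$ of $G_1$ write
$I_T(\pi_1)=\Ind_{G_1N_1}^G(\pi_1\otimes e^{iT\eta})$. From now on $T$ is
large.

For $\pi\in\hat G$ let $R_\pi$ be the distance from $\Im\chi_\pi$ to $WT\eta$.
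Call $\pi$ {\bf near} if $R_\pi\le\sqrt T$. The distance between two Weyl
orbits is attained at their dominant representatives. So for near $\pi$ we can
conjugate the element $z$ in (R) so that it commutes with $\eta$ and
$|z-T\eta|=R_\pi$. Then $G_z\subset G_1$, and induction in stages gives
$$
\pi=I_T(\pi_1),\qquad
\pi_1=\Ind_{G_z}^{G_1}(\sigma\otimes e^{i(z-T\eta)})\in\hat G_1 .
$$
We keep the notation $\pi_1$ for this representation.

Let $V$ be a finite dimensional unitary $K$-module. Put
$\pi[V]=(\pi\otimes V)^K$ and $\pi_1[V]=(\pi_1\otimes V)^{K_1}$. These are
modules over the algebra
$\CD=(U(\fg)\otimes_{U(\fk)}\End V)^K$ of invariant differential operators and
over its analogue $\CD_1$. For irreducible $\pi_1$ the module $\pi_1[V]$ is
simple or zero, and if it is nonzero it determines $\pi_1$ \cite{LM}. For
irreducible unitary $\pi$ with $\pi[V]\neq0$ one has the standard bounds
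$$
\dim\pi[V]\le C,\qquad|\Re\chi_\pi|\le C,\qquad
\|u|_{\pi[V]}\|\le C_u(1+|\chi_\pi|)^{{\rm ord}\,u}\quad(u\in\CD),
$$
and likewise for $G_1$.

By Frobenius reciprocity $I_T(\pi_1)[V]=\pi_1[V]$, and $u\in\CD$ acts on this
space as an element $h_T(u)\in\CD_1$. Here $h_0$ is the Harish-Chandra
homomorphism, and $h_T$ is its composition with the substitution
$X\mapsto X+iT\langle\eta,X\rangle$ for $X\in\fg_1$. Symbols of elements of
$\CD$ are $K$-equivariant polynomial maps $\fp\to\End V$. On symbols $h_0$ is
restriction to $\fp_1$.

\begin{lemma}\label{lift}
For every $v\in\CD_1$ there is $u_T\in\CD[T,T^{-1}]$ with
$h_T(u_T)\in v+T^{-1}\CD_1[T^{-1}]$.
\end{lemma}

\prf
Let $n$ be the order of $v$. Let $\mathcal R$ be the space of sums
$\sum_{l\ge0}T^{-l}v_l$ with $v_l\in\CD_1$ of order $\le l$, where terms with
$l>n$ are discarded. Taking symbols identifies
$\mathcal R/T^{-1}\mathcal R$ with the space of $K_1$-equivariant $n$-jets of
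maps $\fp_1\to\End V$. If $u\in\CD$ has order $m$ and symbol $p$, then
$T^{-m}h_T(u)$ defines an element of $\mathcal R$. Its image in the quotient
is the $n$-jet of $p|_{\fp_1}$ at $i\eta$.

These jets span the quotient. Indeed, the stabilizer of $i\eta$ in $K$ is
$K_1$, and the normal space to its orbit in $i\fp_0$ is $i\fp_{1,0}$. By the
slice theorem every equivariant jet comes from a smooth $K$-equivariant map on
$i\fp_0$. Polynomial approximation and averaging over $K$ show that the jets
of equivariant polynomials are dense in the finite dimensional jet space, so
they fill it.

Since $T^{-1}$ is nilpotent on $\mathcal R$, the elements $T^{-m}h_T(u)$
generate $\mathcal R$ over $\C[T^{-1}]$. Express $T^{-n}v$ in terms of them
and multiply by $T^n$.
\qed

We recall Harish-Chandra's Plancherel measure $d\pi$ \cite{HC}. Consider the
series induced from a discrete series representation $\xi$ of $M'$ and the
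characters $e^{iy}$ of $A'$, where $M'A'$ is a cuspidal Levi subgroup. On it
\begin{equation}\label{planch}
d\pi=c\,\deg(\xi)\prod_\alpha\mu_\alpha(\xi,\langle y,\alpha\rangle)\,dy .
\end{equation}
Here $c>0$ is independent of $\xi$, and $\alpha$ runs over the reduced
positive roots of $(\fg,\fa')$. The function $\mu_\alpha(\xi,t)$ is real
analytic and asymptotic to $|t|^{n_\alpha}$ as $|t|\to\infty$, where
$n_\alpha$ is the total multiplicity of the positive multiples of $\alpha$.
Only finitely many series have $\pi[V]\ne0$. Exactly $d$ positive roots of
$(\fg,\fh)$ are not orthogonal to $\eta$, so on these series the density is at
most $CT^d(1+R_\pi)^C$.

Let $\CP$ be the space of Laplace transforms of compactly supported smooth
functions on $\fa_0\oplus i\fb_0$. For $\beta\in\CP^W$ and $u\in\CD$ put
\begin{equation}\label{test}
f(x)=\int_{\hat G}\beta(\chi_\pi)\,\tr\big(u\,E\,\pi(x^{-1})\,|\,\pi[V]\big)\,d\pi,
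\end{equation}
where $E$ is the orthogonal projection of $\pi\otimes V$ onto $\pi[V]$. Then
$f\in C_c^\infty(G)$, its support is bounded in terms of the exponential type
of $\beta$, and
$$
\tr\pi(f)=\beta(\chi_\pi)\tr(u|\pi[V])\qquad\text{for all }\pi\in\hat G.
$$
This follows from Arthur's multiplier theorem \cite[Thm.~III.4.2]{Ar}, which
says that $\beta(\chi_\pi)\pi(f_0)$ is the Fourier transform of a test
function, with such a bound on the support, whenever $f_0$ is a $K$-finite
test function. The partial trace of $uE$ over $V$ is the Fourier transform of
a $K$-finite distribution supported on $K$. Take for $f_0$ its convolutions
with a $K$-central approximate identity, and pass to the limit in all Sobolev
norms by the Plancherel theorem.

For $\beta\in\CP^{W_1}$ put
$$
\beta_T(\chi)=\sum_{w\in W_1\bs W}\beta(w\chi-iT\eta).
$$
This lies in $\CP^W$, with exponential type bounded independently of $T$. Let
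$\chi^*=-\bar\chi$, the bar being conjugation with respect to $\fh_0$. The
infinitesimal characters of unitary representations are fixed by $*$. Both
$\CP^W$ and $\CP^{W_1}$ are stable under
$\beta\mapsto\beta^*$, $\beta^*(\chi)=\overline{\beta(\chi^*)}$.

\begin{lemma}\label{upper}
For $R\ge1$, the sum of the $N(\pi)$ with $\pi[V]\ne0$ and $R_\pi\le R$ is at
most $CT^dR^C$.
\end{lemma}

\prf
For $R\ge\sqrt T$ use (\ref{weyl}). Let $R\le\sqrt T$. Fix
$\beta^0\in\CP^{W_1}$ with $|\beta^0|\ge1$ on a large ball, and put
$\beta(\chi)=\beta^0(\chi/R)$. Then $|\beta_T(\chi_\pi)|\ge\frac12$ for the
$\pi$ in question. Form $f$ from $\beta_T\beta_T^*$ and $u=1$. All
$\tr\pi(f)$ are nonnegative, the support of $f$ lies in a fixed compact set,
and $|f|\le f(1)\le CT^dR^C$ by (\ref{test}). So the geometric side of the
trace formula is $O(T^dR^C)$.
\qed

\begin{proposition}\label{limit}
Let $v\in\CD_1$ and $\psi\in C_c(\fh^*/W_1)$. For near $\pi$ put
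$\Psi(\pi)=\psi(\chi_{\pi_1})\tr(v|\pi_1[V])$. Then, as $T\to\infty$,
$$
\sum_{\pi\ {\rm near}}N(\pi)\Psi(\pi)
=\dim\ph\,\vol(\Ga\bs G)\int_{\pi\ {\rm near}}\Psi(\pi)\,d\pi+o(T^d).
$$
\end{proposition}

\prf
We first prove this with $\beta\in\CP^{W_1}$ in place of $\psi$. Let $f_T$ be
the function (\ref{test}) formed from $\beta_T$ and the element $u_T$ of Lemma
\ref{lift}. For near $\pi$ and every $n$ we have
$$
\tr\pi(f_T)=\Psi(\pi)+O\big(T^{-1}(1+R_\pi)^{-n}\big).
$$
For the other $\pi$ the operator $\beta_T(\chi_\pi)u_T$ on $\pi[V]$ has norm
$O(R_\pi^{-n})$. By Lemma \ref{upper} and the bound on the Plancherel density,
the spectral side of the trace formula for $f_T$ and its identity term equal
the two terms of the assertion up to $O(T^{d-1})$. Similarly
$|f_T|\le CT^d$. The supports of the $f_T$ lie in a fixed compact set, so only
finitely many classes $[\ga]$ contribute. It remains to show that
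$\CO_\ga(f_T)=o(T^d)$ for $\ga\ne1$.

Let $G^\flat$ be a simple factor of $G$ in which $\eta$ has a nonzero
component. We claim that $T^{-d}f_T(x)\to0$ if the component $x^\flat$ of $x$
does not lie in $K$. For fixed $\pi_1$ and $\pi=I_T(\pi_1)$, the matrix entries
of $E\pi(x^{-1})$ on $\pi_1[V]$ have the form
$$
\int_Ke^{iT\langle\eta,\,\mathcal H(\kappa x^{-1})\rangle}\,b(\kappa)\,d\kappa .
$$
Here $\mathcal H$ is the Iwasawa projection and $b$ is continuous and
independent of $T$. Write $x^{-1}=\kappa_1\exp(X)\kappa_2$. The phase takes
the values $\langle\eta,wX\rangle$, with $w$ in the restricted Weyl group of
$G^\flat$. These are not all equal, because $\eta^\flat$ and $X^\flat$ are
nonzero and that group acts irreducibly. So the phase is a nonconstant real
analytic function on the connected group $K$, and it maps Haar measure to an
absolutely continuous measure on $\R$. By the Riemann--Lebesgue lemma the
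integral tends to zero. Dominated convergence in (\ref{test}) proves the
claim.

As $\Ga$ is irreducible, $\ga^\flat\neq1$. The conjugacy class of $\ga^\flat$
is not contained in $K$, since it generates $G^\flat$. By analyticity
$(g\ga g^{-1})^\flat\notin K$ for almost all $g$. The class of $\ga$ is
closed, so dominated convergence gives $\CO_\ga(f_T)=o(T^d)$.

Now let $\psi$ be continuous of compact support. The relevant $\chi_{\pi_1}$
lie in the closed set
$\mathcal U=\{\chi\in\fh^*/W_1:\chi^*=\chi,\ |\Re\chi|\le C\}$. By the
Stone--Weierstrass theorem $\CP^{W_1}$ is dense in $C_0(\mathcal U)$. Choose
$\beta^0\in\CP^{W_1}$ without zeros on the support of $\psi$, and then
$\beta\in\CP^{W_1}$ with $|\psi/\beta^0-\beta|\le\eps$ on $\mathcal U$. By
Lemma \ref{upper} and the bound on the density, replacing $\psi$ by
$\beta\beta^0$ changes both sides by at most $C\eps T^d$, with $C$ independent
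of $\eps$.
\qed

\noindent{\bf Proof of Theorem \ref{dens}: }
With the notation of (\ref{planch}) for the Levi subgroup $MA$, put
$$
q(y)=\sum_\xi\ep(\xi)\deg(\xi)\prod_{\alpha\perp\eta}
\mu_\alpha(\xi,\langle y,\alpha\rangle),\qquad y\in\fa_0^*,
$$
where $\xi$ runs over the discrete series of $M$. This function is real
analytic. Along a regular ray,
$q(y)/\prod_{\alpha\perp\eta}|\langle y,\alpha\rangle|^{n_\alpha}$ tends to
$\sum_\xi\ep(\xi)\deg(\xi)=f_\tau(1)\neq0$. So we can fix $y\in Y$ with
$q(y)\ne0$ which is orthogonal to no root of $(\fg_1,\fa)$.

{\it Choice of $v$.} Finitely many irreducible admissible representations
$\pi'$ of $G_1$ have their infinitesimal character in $S=W_1(\Xi+iy)$. Choose
$V$ so that $\pi'[V]\ne0$ for all of them. The traces of inequivalent simple
modules are linearly independent. Hence there is $v\in\CD_1$ with
$\tr(v|\pi'[V])=m^{G_1}_{iy}(\pi')$ for all these $\pi'$. For a representation
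$\sigma$ of $MA$ of finite length put
$$
\Delta(\sigma)=\tr\big(v\,|\,(\Ind_{MA}^{G_1}\sigma)[V]\big)-\ep(\sigma).
$$
This is additive in $\sigma$. By (\ref{ind}) for $G_1$ it vanishes if
$\chi_\sigma\in\Xi+iy$. On each family of standard modules of $MA$ it is a
polynomial in the continuous parameter, and only finitely many families meet a
bounded set of infinitesimal characters. By (S) we conclude that, for
irreducible $\sigma$,
\begin{equation}\label{small}
|\Delta(\sigma)|\le\eps(\delta)\quad\text{if}\quad
\dist(\chi_\sigma,\Xi+iy)<\delta,
\end{equation}
where $\eps(\delta)\to0$ as $\delta\to0$.

{\it Choice of $\psi$.} Let $g(t)=\max(0,1-t/\delta)$ and
$\psi(\chi)=g(\dist(\chi,S))$, with $\delta$ small. Let $\pi$ be near with
$\psi(\chi_{\pi_1})\ne0$. Conjugating by $K_1$, we can arrange that $z-T\eta$
commutes with $y$ and is within $\delta$ of it. Then $G_z\subset MA$. So
$\pi_1=\Ind_{MA}^{G_1}\sigma_\pi$, where $\sigma_\pi$ is irreducible and
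unitary and $\Im\chi_{\sigma_\pi}$ is within $\delta$ of $y$. The stabilizer of
$y$ in $W_1$ is $W(\fm,\fb)$, so $\chi_{\sigma_\pi}$ is within $\delta$ of
$\Xi+iy$.

We have $\pi=\Ind_P^G(\sigma_\pi\otimes e^{iT\eta})$. Every $w\ne1$ in
$W(G,A)$ moves $y+T\eta$ by more than $2\delta$. So for $|\nu-iy|<\delta$,
formula (\ref{ind}) shows that $m_{\nu+iT\eta}(\pi)$ equals $\ep(\sigma_\pi)$ if
$\nu=\nu_{\sigma_\pi}$, and is zero otherwise. If $\ep(\sigma_\pi)\ne0$, then
$\psi(\chi_{\pi_1})=g(|\nu_{\sigma_\pi}-iy|)$. Conversely, by Lemma \ref{sum},
any $\pi\in\hat G$ with $m_{\nu+iT\eta}(\pi)\ne0$ for such a $\nu$ is near and
has $\psi(\chi_{\pi_1})\ne0$. Therefore
\begin{equation}\label{key}
\sum_\nu m_{\nu+iT\eta}\,g(|\nu-iy|)
=\sum_{\pi\ {\rm near}}N(\pi)\,\psi(\chi_{\pi_1})\,\ep(\sigma_\pi).
\end{equation}

{\it Evaluation.} The series which meet the support of $\psi$ have
$A'\supset A$, and their parameter lies in a ball of radius $\delta$ and of
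dimension $\ge r$. So
$$
\int_{\pi\ {\rm near}}\psi(\chi_{\pi_1})\dim\pi_1[V]\,d\pi\le C\delta^rT^d,
$$
with $C$ independent of $\delta$. By Proposition \ref{limit} with $v=1$, the
corresponding sum satisfies such a bound up to $o(T^d)$. If $\pi_1[V]=0$, then
$\Delta(\sigma_\pi)$ is an integer, and it vanishes by (\ref{small}). Hence
replacing $\ep(\sigma_\pi)$ by $\tr(v|\pi_1[V])$ changes (\ref{key}), and also
the corresponding Plancherel integral, by at most
$(C\eps(\delta)\delta^r+o(1))T^d$.

Now apply Proposition \ref{limit} to $v$. Since $\ep$ vanishes on properly
induced representations, only the series with $A'=A$ contribute to
$\int\psi(\chi_{\pi_1})\ep(\sigma_\pi)d\pi$. By (\ref{planch}) we find that
(\ref{key}) equals
$$
T^d\Big(c'\int_{\fa_0^*}g(|y'-y|)\,q(y')\,dy'
+O\big(\eps(\delta)\delta^r\big)+o(1)\Big),
$$
where $c'>0$ is independent of $\delta$. As $\delta\to0$, the integral is
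asymptotic to a positive constant times $q(y)\delta^r$. Fix $\delta$ small.
Then (\ref{key}) is nonzero for all large $T$, so $m_{\nu+iT\eta}\ne0$ for some
$\nu$ with $|\nu-iy|<\delta$. We have $\Im\nu\in Y$, and $\Im\nu+T\eta$ is
regular. Proposition \ref{RH} gives $\Re\nu=0$.
\qed

This completes the proof of Theorem \ref{main}.

\section{The shape of the boundary}

In split rank two the critical line is part of the boundary.

\begin{proposition}
Let $r=2$ and let $\Ga$ be irreducible. Then
$$
\{\Re s_j>0\}\setminus(0,\rho_j]\ \subset\ \Omega_j\ \subset\ \{\Re s_j>0\}.
$$
For every cocompact lattice in $SL_3(\R)$ and $P$ minimal,
$\Omega=\{\Re s_1>0,\ \Re s_2>0\}$.
\end{proposition}

\prf
Let $\nu\in\Sigma$ with $\nu_j\notin\R\cup i\R$. By Proposition \ref{RH} there
is a root $\alpha$ with $\Re\nu\in\R\alpha$ and $\Im\nu\in\alpha^\perp$. The
$j$-th coordinate is not identically zero on either of these lines, so
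$|\nu|\le C|\nu_j|$. Hence such values $\nu_j$ have no accumulation point.
With Lemma \ref{sum} and Theorem \ref{main}(e) this gives the first claim.

For $SL_3(\R)$ neither coordinate vanishes identically on a line
$\alpha^\perp$. So if $\nu_j$ is real and positive, then $\nu$ is real. By
Lemma \ref{sum} it comes from a nontempered $\pi$ with real infinitesimal
character. A nontempered Langlands quotient attached to a maximal parabolic of
$SL_3(\R)$ is not Hermitian, since the relative Weyl group is trivial. So
$\pi$ is attached to the minimal parabolic, and its Langlands parameter has
norm at most $|\rho|$. Only finitely many such $\nu$ lie in $\Sigma$.
\qed

One might hope that $\Omega_j$ is always the half plane $\Re s_j>0$ when
$r\ge2$ and $\Ga$ is irreducible. This is false.

\begin{proposition}
There is a cocompact lattice in $G=PSL_6(\R)$ such that, for $P$ minimal and
$\tau,\ph$ trivial, $\Omega_1\subset\{\Re s_1>\frac12\}$.
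\end{proposition}

\prf
Fix two primes $p,p'$. For $n=3,6$ let $\mathbf G_n$ be the projective unit
group of a central division algebra of degree $n$ over $\Q$ which remains a
division algebra at $p,p'$ and splits at all other places. Fix irreducible
representations of dimension $>1$ of the compact groups $\mathbf G_3(\Q_p)$
and $\mathbf G_3(\Q_{p'})$. Their tensor product restricts to a unitary
representation of the lattice of integral points of $\mathbf G_3$ in
$\mathbf G_3(\R)=SL_3(\R)$.

Apply Theorem \ref{dens} to this twist and to trivial $\tau$. By (R) and
(\ref{ind}) we get automorphic representations of $\mathbf G_3$ with fixed
components at $p,p'$, unramified at the other primes, whose real components
are spherical principal series with regular parameters $i(y_1,y_2,y_3)$. The
values of $y_1$ are dense in $\R$.

We use the global Jacquet--Langlands correspondence \cite[Thm.~5.1]{Ba}. It
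identifies the automorphic representations of $\mathbf G_n$ with the discrete
automorphic representations of $PGL_n$ whose characters at $p$ and $p'$ do not
vanish on the regular elliptic set, compatibly with the local
correspondences. Our representations transfer to cuspidal $\Pi$ on $PGL_3$
which are supercuspidal at $p,p'$. The Langlands quotient of
$\Pi|\det|^{1/2}\times\Pi|\det|^{-1/2}$ is discrete for $PGL_6$ \cite{MW}. At
$p$ and $p'$ its character is an induced character minus a square integrable
one. So it transfers to $\mathbf G_6$, with fixed components at $p,p'$ and
unramified at the other primes.

Hence for one congruence lattice $\Ga\subset G$ the representations
$\Ind_{G_z}^G(e^{iz})$ with $z=(y_1,y_1,y_2,y_2,y_3,y_3)$ all occur in
$L^2(\Ga\bs G)$. Let $\rho_z$ be the half sum of the positive roots of $G_z$,
and put $\nu=\rho_z+iz$. Any $\pi\in\hat G$ with $m_\nu(\pi)\neq0$ has the form
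(R) with this $z$, and $m_\nu(\pi)=m^{G_z}_{\rho_z}(\sigma)$ by (I). As in the
proof of Lemma \ref{sum}, the extreme exponent $\rho_z$ of a unitary $\sigma$
can occur only in $H_0$. So $m_\nu(\pi)\ge0$, with value $1$ for trivial
$\sigma$. Thus $\nu\in\Sigma$. Since $\nu_1=\frac12+iy_1$, we get
$\frac12+i\R\subset\Sigma_1'$.
\qed

Finally we turn to the series of \cite[\S5]{D1}, defined for neat $\Ga$ by
$$
L^l_{P,\tau,\ph}(s)=\sum_{[\ga]\in\CE_P(\Ga)}\lambda_\ga\,\chi_r(X_\ga)\,
\tr\ph(\ga)\,\tr\tau(b_\ga)\,\det(1-a_\ga|\fn)^l\,a_\ga^{-s}.
$$

\begin{corollary}
Let $\Ga$ be neat and irreducible, $r\ge2$ and $l\ge0$. Then
$L^l_{P,\tau,\ph}$ cannot be continued meromorphically along any path which
reaches one of the sets $\Re s_j=(2l+1)\rho_j$. In particular it is not
meromorphic on $\fa^*$.
\end{corollary}

\prf
By (\ref{euler}) we have
$L^l_{P,\tau,\ph}(s+(2l+1)\rho)=\pm\sum c'_\ga a_\ga^{-s}$, where
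$$
c'_\ga=c_\ga\det(1-a_\ga b_\ga|\bar\fn)\det(1-a_\ga|\bar\fn)^l .
$$
Expand the product of the determinants as a finite sum
$\sum_\mu a_\ga^{-\mu}\tr\tau_\mu(b_\ga)$. Here the $\mu$ are sums of positive
roots, the $\tau_\mu$ are virtual representations of $K_M$, and $\tau_0$ is
trivial. Then (\ref{ML}) holds for the coefficients $c'_\ga$ with the
multiplicities $m'_\nu=\sum_\mu m^{\tau\otimes\tau_\mu}_{\nu+\mu}$, where the
superscript indicates the representation used in place of $\tau$.

For regular $y$ the terms of $m'_{iy}$ with $\mu\ne0$ vanish by Proposition
\ref{RH}, so $m'_{iy}=m_{iy}$. By Theorem \ref{dens}, each coordinate of the
support of $m'$ accumulates at every point of $i\R$. Section \ref{domain} used
only (\ref{ML}) and the bounds of Lemma \ref{sum}, so it applies to $c'$ and
$m'$ and gives the assertion.
\qed

\end{document}
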